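\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\proof}{\noindent{\it Proof:} }
\newcommand{\qed}{\hfill{\bf Q.E.D.}\vspace{3mm}}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\db}{\bar\partial}
\newcommand{\rB}{(\rho^B)^{(1,1)}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\Large\bf Pluriclosed manifolds with positive Bismut Ricci form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a compact complex manifold carries a pluriclosed metric whose
Bismut Ricci form has positive $(1,1)$-part if and only if it is a Fano
manifold. In particular it is K\"ahler, which answers a question of Alexandrov
and Ivanov in the case of positive curvature. If the $(1,1)$-part is only
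non-negative and positive at one point, we show that the manifold is Fano
exactly when no non-zero closed positive current annihilates the Ricci form.
In this case we also prove the vanishing of $H^p(M,\mathcal O)$, $p>0$, without
the Gauduchon condition, and show that the manifold is simply connected.
\\[5mm]
{\bf Running title:} Positive Bismut Ricci form
\\[2mm]
{\bf MS classification:} 53C55; 32J27; 32Q15; 14J45
\end{abstract}

\section{Introduction and statement of the results}

In \cite{AI} Alexandrov and Ivanov found a non-K\"ahler version of the
Bochner-Kodaira vanishing theorem. Let $(M,g,J)$ be a compact connected
Hermitian manifold of complex dimension $n>1$, with K\"ahler form $\Omega$, and
let $\rho^B$ be the Ricci form of its Bismut connection. Assume that $g$ is
pluriclosed (or strong KT), $dd^c\Omega=0$, and Gauduchon,
$dd^c\Omega^{n-1}=0$. Their theorem says that $H^p(M,\mathcal O)=0$ for all
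$p>0$ if $\rB$ is quasi-positive, i.e.\ non-negative everywhere and positive at
some point. For $n=2$ they deduced that $M$ is a rational surface. They left
open whether, for $n>2$, a manifold without K\"ahler metrics can satisfy these
hypotheses.

Later Ye \cite{Ye} obtained vanishing results for holomorphic forms on
pluriclosed manifolds, and proved that a pluriclosed metric for which $\rB$ is
a non-zero constant multiple of $\Omega$ is K\"ahler-Einstein. The aim of this
paper is to determine all complex manifolds on which $\rB$ can be positive.

\begin{theo}\label{th1}
Let $(M,g,J)$ be a compact connected Hermitian manifold with $dd^c\Omega=0$. If
the $(1,1)$-part of the Ricci form of the Bismut connection is positive, then
$M$ is projective and $K^{-1}$ is ample, i.e.\ $M$ is a Fano manifold.
\end{theo}

Conversely, every Fano manifold has such a metric by Yau's theorem \cite{Y}.
The vanishing of $H^p(M,\mathcal O)$ is now the case $m=0$ of the Kodaira
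vanishing $H^p(M,\mathcal O(K^{-m}))=0$, $p>0$, $m\ge0$. The metric $g$ itself
need not be K\"ahler or Gauduchon, and the theorem fails if $\rB$ is allowed to
have one zero eigenvalue (see section~\ref{secex}).

Under the hypothesis of Theorem~\ref{th1}, $\rho^B$ is a symplectic form taming
$J$. Streets and Tian \cite{ST} asked whether every compact complex manifold
with a taming symplectic form is K\"ahler. As far as we know this is open for
$n>2$ (cf.\ \cite{CC}). Theorem~\ref{th1} confirms it when the symplectic form
is the Bismut Ricci form of a pluriclosed metric.

In the quasi-positive case $M$ need not be Fano, even if $g$ is K\"ahler. The
next theorem identifies the only obstruction.

\begin{theo}\label{th2}
Let $(M,g,J)$ be a compact connected Hermitian manifold with $dd^c\Omega=0$ and
quasi-positive $\rB$. Then the following conditions are equivalent:

a) $M$ is a Fano manifold.

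b) $S(\rho^B)\ne0$ for every non-zero closed positive current $S$ of
bidimension $(1,1)$.

c) $g$ is a $C^\infty$-limit of pluriclosed metrics with positive $\rB$.

\noindent They hold, in particular, if the set where $\rB$ degenerates lies in
a Stein open subset of $M$ or has zero $2$-dimensional Hausdorff measure.
\end{theo}

Finally, the Gauduchon condition can be removed from both parts of
\cite[Theorem~1.1]{AI}. Recall \cite{G} that there is a function $w>0$, unique
up to scale, with $dd^c(w\Omega^{n-1})=0$. It is constant exactly when $g$ is
Gauduchon.

\begin{theo}\label{th3}
Let $(M,g,J)$ be a compact connected Hermitian manifold with $dd^c\Omega=0$ and
non-negative $\rB$.

a) The $(0,p)$-forms which are $\db$-harmonic for the measure $w\,dV$ are
parallel with respect to the Bismut connection.

b) If $\rB$ is quasi-positive, then $H^p(M,\mathcal O)=0$ for $p=1,\dots,n$ and
$M$ is simply connected.
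\end{theo}

One case of the question in \cite{AI} is not settled here. If $n>2$, $\rB$ is
quasi-positive and condition b) of Theorem~\ref{th2} fails, we expect $M$ to be
projective with $K^{-1}$ nef and big, but we prove only Theorem~\ref{th3}.

We prove Theorem~\ref{th1} by joining any two points of $M$ by compact curves,
which arise as limits of holomorphic discs of least area. Such arguments have
recently been developed for K\"ahler metrics. The closest work is that of Du,
Guo and Xie \cite{DGX}, who use positive Ricci curvature to decrease the area
of discs in a Fano manifold and so construct rational curves leaving a fibre of
a given map. Extremal discs of finite area are used in \cite{OA} and by Li,
Sun, Wang and Zhou \cite{LSWZ}. Qin and Tian \cite{QT} use them, together with
a Hessian of the area for Hermitian metrics, to study the Chern holomorphic
sectional curvature. Boundary regularity by comparison with dilations and the
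use of Forstneri\v c's theorem, both needed below, can be found in \cite{LSWZ}.

Our proof rests on two further points. For a pluriclosed metric the complex
Hessian of the area is the quadratic form of the Bismut covariant derivative
along the boundary circle, so that $\rho^B$ controls its index
(Lemmas~\ref{var} and~\ref{index}). Moreover, the first variation defines a
holomorphic section of an extension of the tangent bundle by the cotangent
bundle, and this forces the extremal discs to degenerate (Lemma~\ref{first}).

\section{Preliminaries}

Throughout, $M$ is compact and connected and $dd^c\Omega=0$. We write
$\Omega=ig_{j\bar k}dz^j\wedge d\bar z^k$ and
$\langle X,Y\rangle=g_{j\bar k}X^j\bar Y^k$ for $(1,0)$-vectors. Our $\Omega$
and $\rho^B$ have signs opposite to those in \cite{AI}, but positivity has the
same meaning. The torsion $T$ of the Chern connection $\nabla^C$ is given by
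$$\langle T(X,Y),Z\rangle=T_{jk\bar l}X^jY^k\bar Z^l,\qquad
T_{jk\bar l}=\partial_jg_{k\bar l}-\partial_kg_{j\bar l}.$$
Put $T_X=T(X,\cdot)$ and $\tau=g^{k\bar l}T_{jk\bar l}dz^j$. On $T^{1,0}M$ the
Bismut connection is
\begin{equation}\label{bis}
\nabla^B_X=\nabla^C_X-T_X,\qquad \nabla^B_{\bar X}=\nabla^C_{\bar X}+T_X^*,
\qquad X\in T^{1,0}M .
\end{equation}
Its Ricci form $\rho^B=i\tr R^B$ is closed, represents $2\pi c_1(M)$, and
equals
\begin{equation}\label{ric}
\rho^B=-i\partial\db\log\det(g_{j\bar k})-i\,d(\tau-\bar\tau).
\end{equation}

Let $D$ be the unit disc, $D_r=\{|z|<r\}$ and $z=x+iy=re^{i\phi}$. The sign
$\oint$ denotes integration in $d\phi$ over the unit circle. The area of a
holomorphic map $u:D\to M$ is
$$A(u)=\int_Du^*\Omega=2\int_D|u'|^2dxdy .$$

\begin{lem}\label{bundle}
There is a constant $\kappa\ge0$ with the following property. Let $u:D\to M$ be
holomorphic, $Y$ a holomorphic section of $u^*T^{1,0}M$, and $\beta$ a smooth
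section of the dual bundle such that
\begin{equation}\label{ext}
\partial_{\bar z}\big(\beta(X)\big)=\langle T(Y,X),u'\rangle
\end{equation}
for all holomorphic sections $X$. If $N=|Y|^2+|\beta|^2$ has no zeros, then
$i\partial\db\log N\ge-\kappa\,u^*\Omega$.
\end{lem}

\proof Since $\partial\db\Omega=0$, the expression
$\partial_{\bar m}T_{jk\bar l}$ is symmetric in $l,m$. Hence the equations
$\db Y=0$, $\partial_{\bar l}\beta_k=T_{jk\bar l}Y^j$ define a holomorphic
structure on $E=T^{1,0}M\oplus\Lambda^{1,0}M$ (cf.\ \cite{B,GJS}). By
(\ref{ext}), $(Y,\beta)$ is a holomorphic section of $u^*E$. It suffices to
take for $\kappa$ a bound for the Chern curvature of the direct sum metric on
$E$. \qed

We call two points of $M$ {\it equivalent} if they coincide or lie on a
connected compact complex curve. We shall use the following standard facts
\cite{IS}.

\vspace{2mm}
(G1) There are $\varepsilon,C>0$ such that a holomorphic map to $M$ from a disc
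with centre $z$ and radius $\delta$, of area $a<\varepsilon$, satisfies
$|u'(z)|^2\le Ca/\delta^2$.

(G2) (Gromov compactness.) A sequence of holomorphic maps $u_j:D\to M$ of
bounded area has a subsequence whose graphs converge, over compact subsets of
$D$, to the graph of a holomorphic map $u:D\to M$ with finitely many trees of
rational curves attached. Along this subsequence $A(u)\le\liminf A(u_j)$, and if
$z_j\to z\in D$, then every limit point of $u_j(z_j)$ is equivalent to $u(z)$.

\vspace{2mm}
Part b) of the next lemma is a weak form of Campana's quotient theorem
\cite{C}. We include a proof because $M$ is not yet known to be K\"ahler.

\begin{lem}\label{classes}
Suppose that $M$ carries a closed $2$-form with positive $(1,1)$-part.

a) The irreducible components of the space of compact $1$-cycles of $M$ are
compact.

b) If there is more than one equivalence class, then there are two distinct
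closed classes $P,Q$, a holomorphic map $u:D\to M$ of finite area and
$t\in(0,1)$ with $u(0)\in P$, $u(t)\in Q$.
\end{lem}

\proof The integral of the closed form over a cycle is its area for the metric
given by the $(1,1)$-part. It is constant on each component. By Bishop's theorem
the cycles of area at most a given number form a compact set (cf.\ \cite{CP}).
This proves a), and shows that there are countably many components.

A component containing a reduced irreducible curve has irreducible general
member, so all its members are connected. By Remmert's theorem the pairs of
points lying on a member of such a component form an analytic subset of
$M\times M$, and compositions of analytic relations are analytic. Thus the graph
of our equivalence relation is a countable union of irreducible analytic sets
$R_j$, one of which is the diagonal. Among those which project onto the first
factor choose one, $W$, of maximal dimension $n+d$. If $d=n$, there is only one
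class. So let $d<n$.

Call $p\in M$ general if all the fibres $R_j(p)=\{q:(p,q)\in R_j\}$ are empty or
have dimension at most $d$. The other points lie in a countable union of proper
analytic subsets. By Baire's theorem the class of a general point $p$ contains
no analytic set of dimension greater than $d$.

We claim that this class equals $W(p)$. Let $C$ be an irreducible compact curve
through a point $q\in W(p)$, and let $Z$ be an irreducible component of
$W\cap(M\times C)$ containing $(p,q)$. As $M\times M$ is smooth,
$$\dim Z\ge(n+d)+(n+1)-2n=d+1.$$
The first projection $B$ of $Z$ is an irreducible analytic set contained in the
class of $p$, so $\dim B\le d$. Since $Z\subset B\times C$, we get
$Z=B\times C$, and hence $C\subset W(p)$. As $W(p)$ is non-empty, the claim
follows.

So the classes of general points are proper analytic subsets. Choose two
inequivalent general points in a small coordinate ball. The complex line through
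them meets the ball in a disc, which gives $u$ after a suitable
parametrization. \qed

\section{Variations of the area}

Let $H^2$ be the Hardy space of $D$ and $\cH$ the space of holomorphic maps
$f:D\to\C^n$ with $f'\in H^2$. We identify $\cH$ with the subspace of
$W^{1,2}(S^1,\C^n)$ on which the negative Fourier coefficients vanish. Every
$f\in\cH$ is continuous on $\overline D$, and $f(r\,\cdot)\to f$ in
$W^{1,2}(S^1)$ as $r\to1$. Also $f'\in L^4(D)$, by Carleman's inequality.

We call a holomorphic map $u:D\to M$ {\it regular} if
$\int_{D\setminus D_r}u^*\Omega=O(1-r)$.

\begin{lem}\label{chart}
A regular map $u$ extends continuously to $\overline D$. There are an open set
$U\subset\C\times\C^n$, a holomorphic map $\Psi:U\to M$ and $\hat u\in\cH$ such
that $(z,\zeta)\mapsto(z,\Psi(z,\zeta))$ is a biholomorphism of $U$ onto a
neighbourhood of the graph of $u$ over $\overline D$, and
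$u(z)=\Psi(z,\hat u(z))$.
\end{lem}

\proof Applying (G1) to the disc with centre $z$ and radius $1-|z|$, we get
$|u'(z)|^2\le C/(1-|z|)$. Hence $u$ extends continuously. By Forstneri\v c's
theorem \cite[Theorem~1.2]{F}, the graph of a continuous map
$\overline D\to M$ which is holomorphic in $D$ has a neighbourhood in
$\C\times M$ that is fibrewise biholomorphic to an open subset of a holomorphic
vector bundle over a neighbourhood of $\overline D$. Over a slightly larger disc
this bundle is trivial, which gives $\Psi$ and $\hat u$. We have
$|\hat u'|\le C(1+|u'|)$, so $\int_{D\setminus D_r}|\hat u'|^2dxdy=O(1-r)$. The
circular means of $|\hat u'|^2$ increase with the radius, and are therefore
bounded. \qed

Fix a regular $u$. The vectors
$X_a=\frac{\partial\Psi}{\partial\zeta^a}(z,\hat u(z))$ form a holomorphic frame
of $u^*T^{1,0}M$, continuous on $\overline D$. On $S^1$ the derivative $u'$ is
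defined as an $L^2$ limit. To $f\in\cH$ we associate the section $\xi=f^aX_a$
and, for small $s\in\C$, the holomorphic disc
$$u_{sf}(z)=\Psi(z,\hat u(z)+sf(z)).$$

\begin{lem}\label{var}
The function $A(u_{sf})$ is smooth in $s$, and at $s=0$
\begin{align}
\partial_sA(u_{sf})&=\oint\langle\xi,zu'\rangle+
\int_D\langle T(\xi,u'),u'\rangle\,i\,dz\wedge d\bar z,\label{v1}\\
\partial_s\partial_{\bar s}A(u_{sf})&=\oint\langle-i\nabla^B_\phi\xi,\xi\rangle .
\label{v2}
\end{align}
\end{lem}

\proof Let $F(s,z)=u_{sf}(z)$ and
$$F^*\Omega=i(a\,dz\wedge d\bar z+b\,ds\wedge d\bar z+\bar b\,dz\wedge d\bar s
+c\,ds\wedge d\bar s).$$
Each derivative of $a$ in $s,\bar s$ is bounded by a multiple of
$1+|\hat u'|^2+|f'|^2$, so we may differentiate under the integral sign. We use
Stokes' formula in the forms
$$\int_D\partial_zh\;i\,dz\wedge d\bar z=\oint\bar zh,\qquad
\int_D\partial_{\bar z}h\;i\,dz\wedge d\bar z=\oint zh .$$
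They are applied first on $D_r$. The boundary terms below converge as $r\to1$,
because $\hat u,f\in\cH$.

By the definition of $T$,
$$\partial_sa=\partial_zb+\langle T(F_s,F_z),F_z\rangle,\qquad
\partial_s\bar b=\partial_zc+\langle T(F_s,F_z),F_s\rangle .$$
The first equality gives (\ref{v1}). The second one and
$\partial\db F^*\Omega=0$ give
$$\partial_s\partial_{\bar s}a=-\partial_z\partial_{\bar z}c
+2\Re\partial_{\bar z}\partial_s\bar b
=\Re\partial_{\bar z}\big(\partial_zc+2\langle T(F_s,F_z),F_s\rangle\big).$$
At $s=0$ we have $\partial_zc=\langle\nabla^C_z\xi,\xi\rangle$. Hence, with
$V=zu'$,
$$\partial_s\partial_{\bar s}A=\Re\oint\langle z\nabla^C_z\xi-2T_V\xi,\xi\rangle .$$
On the other hand $-i\partial_\phi=z\partial_z-\bar z\partial_{\bar z}$ and
$\xi$ is holomorphic, so (\ref{bis}) yields
$$-i\nabla^B_\phi\xi=z\nabla^C_z\xi-T_V\xi-T_V^*\xi .$$
The right-hand side of (\ref{v2}) is real since $\nabla^B$ is unitary, and
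(\ref{v2}) follows. \qed

\begin{lem}\label{index}
Let $u$ be regular and $0<t<1$. If (\ref{v2}) is non-negative for all $f\in\cH$
with $f(0)=f(t)=0$, then $\int_Du^*\rho^B\le4\pi n$.
\end{lem}

\proof In the frame $X_a$ we have $\nabla^B_\phi=\partial_\phi+\Gamma$ on $S^1$,
where the matrix $\Gamma$ is in $L^2$. Diagonalizing the holonomy, we obtain a
periodic unitary frame $e_1,\dots,e_n$ along $S^1$, of class $W^{1,2}$, with
$$-i\nabla^B_\phi e_a=\mu_ae_a,\qquad 0\le\mu_a<1 .$$
Write $X_a=G_a^be_b$, where $G\in W^{1,2}(S^1,GL(n,\C))$, and let $m$ be the
winding number of $\det G$. Then
$\Gamma=G^{-1}\,i\operatorname{diag}(\mu_a)\,G+G^{-1}\partial_\phi G$, and by
Stokes' formula
\begin{equation}\label{wind}
\int_Du^*\rho^B=i\oint\tr\Gamma=-2\pi\Big(m+\sum\mu_a\Big)\le-2\pi m .
\end{equation}

Let $\Pi:W^{1,2}(S^1,\C^n)\to\cH$ be the Fourier projection. The Toeplitz
operator $\Pi G:\cH\to\cH$ is Fredholm of index $-m$. Indeed, $W^{1,2}(S^1)$ is
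a Banach algebra in which the trigonometric polynomials are dense, so $[\Pi,G]$
is a limit of operators of finite rank and $\Pi G^{-1}$ is a parametrix. The
index is computed by deforming $G$ to $\operatorname{diag}(z^m,1,\dots,1)$.

If $-m>2n$, the kernel of $\Pi G$ contains some $f\ne0$ with $f(0)=f(t)=0$. The
corresponding section has the form
$\xi=\sum_a\sum_{j\le-1}c_{aj}e^{ij\phi}e_a$ on $S^1$, so
$$\oint\langle-i\nabla^B_\phi\xi,\xi\rangle
=2\pi\sum_a\sum_{j\le-1}(j+\mu_a)|c_{aj}|^2<0,$$
contrary to the assumption. Hence $-m\le2n$, and we conclude by (\ref{wind}).
\qed

\section{Extremal discs}

Let $P,Q$ be distinct closed equivalence classes. A pair $(u,t)$ is called
admissible if $u:D\to M$ is holomorphic of finite area, $0<t<1$, $u(0)\in P$ and
$u(t)\in Q$. We assume that an admissible pair exists, and for $\Lambda>0$ we
minimize
$$\Phi_\Lambda(u,t)=A(u)+\Lambda t$$
over all admissible pairs.

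\begin{lem}\label{exist}
There is $t_1<1$ such that for all large $\Lambda$ the functional $\Phi_\Lambda$
has a minimizer $(u,t)$ with $t\le t_1$. The map $u$ is regular and
$\int_Du^*\rho^B\le4\pi n$.
\end{lem}

\proof Fix an admissible pair $(u_0,t_0)$ and $t_1\in(t_0,1)$. If
$\Lambda\ge A(u_0)/(t_1-t_0)$, then $\Phi_\Lambda(u,t)\le\Phi_\Lambda(u_0,t_0)$
implies $t\le t_1$. Apply (G2) to a minimizing sequence. Since $P$ and $Q$ are
closed classes, we obtain $u$ and $t\in[0,t_1]$ with $u(0)\in P$ and
$u(t)\in Q$. As $P\cap Q=\emptyset$, we have $t>0$. Thus $(u,t)$ is admissible,
and it is a minimizer.

For $t<r<1$ the pair $(u(r\,\cdot),t/r)$ is admissible. Hence
$$\int_{D\setminus D_r}u^*\Omega\le\Lambda t(1/r-1),$$
and $u$ is regular. If $f(0)=f(t)=0$, then $(u_{sf},t)$ is admissible, so
$A(u_{sf})$ has a minimum at $s=0$. Now Lemma~\ref{index} applies. \qed

\begin{lem}\label{first}
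The minimizer $(u,t)$ satisfies
$$\Lambda\,t(1-t^2)\le16\,A(u)\,e^{\kappa A(u)/2\pi}.$$
\end{lem}

\proof Denote the right-hand side of (\ref{v1}) by $\ell(f)$. The functions
$\langle T(X_a,u'),u'\rangle$ are smooth in $D$ and belong to $L^2(D)$, because
$u'\in L^4(D)$. By the Cauchy transform we find $v_a\in W^{1,2}(D)$, smooth in
$D$, with $\partial_{\bar z}v_a=\langle T(X_a,u'),u'\rangle$. Their restrictions
to the circles $|z|=r$ converge in $L^2(d\phi)$ as $r\to1$, and Stokes' formula
gives
\begin{equation}\label{ell}
\ell(f)=\oint\frac{f^ah_a}{z-t},\qquad
h_a=(z-t)\big(\langle X_a,zu'\rangle+zv_a\big)\in L^2(S^1).
\end{equation}
By minimality, $\ell(f)=0$ if $f(0)=f(t)=0$. Taking for $f$ the constant vectors
multiplied by $z^j(z-t)$, $j\ge1$, we see that $h_a\in H^2$. We extend $h_a$
holomorphically to $D$ and define there
$$Y=z(z-t)u',\qquad\beta(X_a)=h_a-z(z-t)v_a .$$
Since $T$ is skew-symmetric, $(Y,\beta)$ satisfies (\ref{ext}). The $L^2$
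boundary value of $\beta$ is $(z-t)\langle\,\cdot\,,zu'\rangle$.

As $T(Y,u')=0$, the function $(1-tz)\beta(u')$ is holomorphic by (\ref{ext}). It
lies in the Hardy space $H^1$, and its boundary value
$$(1-tz)(z-t)\bar z|u'|^2=|z-t|^2|u'|^2$$
is real. So it is a constant $k$:
\begin{equation}\label{const}
(1-tz)\beta(u')=k\ \mbox{ in }D,\qquad |Y|^2=|\beta|^2=k\ \mbox{ a.e.\ on }S^1 .
\end{equation}

We compute $k$ by moving the point $t$. For $z$ near $t$ define $q(z)$ by
$\Psi(z,q(z))=u(t)$, and for small real $s$ put
$$\eta(s)=\frac{q(t+s)-\hat u(t+s)}{t+s}\in\C^n .$$
Then $\eta(0)=0$, and the disc $\Psi(z,\hat u(z)+z\eta(s))$ sends $0$ to $u(0)$
and $t+s$ to $u(t)$. Together with $t+s$ it forms an admissible pair, so
minimality gives
$$2\Re\ell(z\eta'(0))+\Lambda=0 .$$
Differentiating the equations for $q$ and $\hat u$, we get
$t\,\eta'(0)^aX_a(t)=-u'(t)$. Also $h_a(t)=\beta(X_a)(t)$. Hence, by
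(\ref{ell}), Cauchy's formula and (\ref{const}),
$$\ell(z\eta'(0))=2\pi\,\eta'(0)^ah_a(t)=-\frac{2\pi k}{t(1-t^2)},$$
and therefore
\begin{equation}\label{k}
\Lambda\,t(1-t^2)=4\pi k .
\end{equation}

In particular $k>0$. With $N=|Y|^2+|\beta|^2$, (\ref{const}) implies
$k^2\le4N|u'|^2$ in $D$, so $N$ has no zeros. Green's formula
$$\int_{D_r}\Big(1-\frac{|z|^2}{r^2}\Big)i\partial\db\log N
=\int_0^{2\pi}\log N(re^{i\phi})\,d\phi-\frac2{r^2}\int_{D_r}\log N\,dxdy$$
and Lemma~\ref{bundle} show that the mean of $\log N$ over $D_r$ exceeds its
mean over $\partial D_r$ by at most $\kappa A(u)/2\pi$. We average
$\log(k^2/4)\le\log N+\log|u'|^2$ over $D_r$ and use Jensen's inequality:
$$\frac{k^2}4\le e^{\kappa A(u)/2\pi}\cdot
\frac1{2\pi}\int_0^{2\pi}N(re^{i\phi})\,d\phi\cdot\frac{A(u)}{2\pi r^2}.$$
By (\ref{const}) the middle factor tends to $2k$ as $r\to1$. Thus
$\pi k\le4A(u)e^{\kappa A(u)/2\pi}$, and the lemma follows from (\ref{k}). \qed

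\subsection{Proof of Theorem~\ref{th1}}

Choose $c>0$ with $\rB\ge c\,\Omega$. Lemma~\ref{classes} applies to the closed
form $\rho^B$. Suppose that there is more than one equivalence class. Take $P,Q$
as in that lemma and let $(u_\Lambda,t_\Lambda)$ be the minimizers of
Lemma~\ref{exist}. The pull-back of a $2$-form by a holomorphic disc depends
only on its $(1,1)$-part, so
$$A(u_\Lambda)\le4\pi n/c$$
for all large $\Lambda$. Since $t_\Lambda\le t_1<1$, Lemma~\ref{first} shows
that $t_\Lambda\to0$ as $\Lambda\to\infty$. By (G2), along a subsequence,
$u_\Lambda(0)\in P$ and $u_\Lambda(t_\Lambda)\in Q$ converge to equivalent
points. This is impossible, because $P$ and $Q$ are distinct closed classes.

So any two points of $M$ lie on a connected compact curve, and the irreducible
components of the space of $1$-cycles are compact. By Campana's criterion
(\cite{C}, see also \cite{CP}), a compact connected complex manifold with these
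two properties is Moishezon. By Chiose's theorem \cite{Ch}, a compact manifold
which is bimeromorphic to a K\"ahler manifold and carries a pluriclosed metric
is K\"ahler. Being K\"ahler and Moishezon, $M$ is projective.

Let $H$ be an ample line bundle and $\omega_H\in2\pi c_1(H)$ a K\"ahler form.
For a small rational $\delta>0$ we have $\rB\ge\delta\omega_H$, so
$K^{-1}\cdot C\ge\delta\,H\cdot C$ for every curve $C$. Thus $-K$ is the sum of
a nef and an ample $\mathbb Q$-divisor, and it is ample by Kleiman's theorem.
\qed

\section{Quasi-positive Ricci form}

For a $(1,0)$-form $\gamma$ and small real $s$ the form
\begin{equation}\label{pert}
\Omega_s=\Omega+s(\partial\bar\gamma+\db\gamma)
\end{equation}
defines a pluriclosed metric. We denote derivatives at $s=0$ by a dot. The
following computation is essentially the one behind the parabolicity of the
pluriclosed flow \cite{ST}.

\begin{lem}\label{lin}
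We have $\dot\rho^B=dL(\gamma+\bar\gamma)$, where $L$ is a second order linear
operator on real $1$-forms whose principal part is the scalar operator
$-g^{k\bar l}\partial_k\partial_{\bar l}$.
\end{lem}

\proof By (\ref{ric}), $\dot\rho^B=d(\mu+\bar\mu)$ with
$\mu=i(\frac12\partial(g^{k\bar l}\dot g_{k\bar l})-\dot\tau)$. Since
$i\dot g_{j\bar l}=\partial_j\bar\gamma_{\bar l}-\partial_{\bar l}\gamma_j$, we
have, modulo terms of order at most one in $\gamma$,
$$\mu_j\equiv ig^{k\bar l}\Big(\partial_k\dot g_{j\bar l}
-\frac12\partial_j\dot g_{k\bar l}\Big)
\equiv-g^{k\bar l}\partial_k\partial_{\bar l}\gamma_j+\partial_jh,$$
where $h=\Re(g^{k\bar l}\partial_{\bar l}\gamma_k)$ is a globally defined
function. Put $L(\gamma+\bar\gamma)=\mu+\bar\mu-dh$. \qed

\subsection{Proof of Theorem~\ref{th2}}

If $M$ is Fano, $\rho^B$ is cohomologous to a K\"ahler form, so a) implies b).
By Theorem~\ref{th1}, c) implies a).

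Assume b). For a real $2$-form $\alpha$ write $\alpha[X]=-i\alpha(X,\bar X)$.
Let $\mathcal N$ be the compact set of unit $(1,0)$-vectors with $\rho^B[X]=0$.
We may assume that it is non-empty. We claim that $\dot\rho^B[X]>0$ on
$\mathcal N$ for some $\gamma$.

Otherwise the Hahn-Banach theorem gives a probability measure $\nu$ on
$\mathcal N$ such that the non-zero positive current
$$S(\alpha)=\int_{\mathcal N}\alpha[X]\,d\nu(X)$$
satisfies $S(dL\sigma)=0$ for all real $1$-forms $\sigma$. Thus the boundary
$\sigma\mapsto S(d\sigma)$ of $S$ is a distributional solution of the adjoint
equation $L^*=0$. By Lemma~\ref{lin} and elliptic regularity it is smooth. It
vanishes on the non-empty open set where $\rB$ is positive, because $S$ does.
Since $L^*$ has scalar elliptic principal part, Aronszajn's unique continuation
theorem \cite{Ar} shows that it vanishes identically. So $S$ is closed. As
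$S(\rho^B)=0$, this contradicts b), and the claim is proved.

For such a $\gamma$, by compactness there are $s_0,c>0$ with
$(\rho^B+s_0\dot\rho^B)^{(1,1)}\ge cs_0\Omega$. Since $\rB\ge0$, convexity gives
$(\rho^B+s\dot\rho^B)^{(1,1)}\ge cs\,\Omega$ for $0<s\le s_0$. The Ricci form of
$\Omega_s$ is $\rho^B+s\dot\rho^B+O(s^2)$, so its $(1,1)$-part is positive for
small $s>0$. This proves c).

Finally, a closed positive current $S$ with $S(\rho^B)=0$ is supported in the
compact set $Z$ where $\rB$ degenerates. If $Z$ lies in a Stein open set, take a
smooth function $h$ on $M$ which is strictly plurisubharmonic near $Z$. Then
$S(i\partial\db h)=0$ forces $S=0$. If $Z$ has zero $2$-dimensional Hausdorff
measure, then $S=0$ by the support theorem for flat currents
\cite[4.1.20]{Fe}. \qed

\section{Vanishing of Hodge numbers}

Define $\theta$ by $d\Omega^{n-1}=\theta\wedge\Omega^{n-1}$. It is $n-1$ times
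the Lee form used in \cite{AI}. The equation for $w$ is then equivalent to
\begin{equation}\label{gau}
d^*(dw+w\theta)=0 .
\end{equation}
Let $\Box=\sqrt2(\db+\db^*)$. For a real $1$-form $\sigma$ let
$c(\sigma)=\sqrt2\big(\sigma^{0,1}\wedge+(\sigma^{0,1}\wedge)^*\big)$. These
endomorphisms are symmetric and
$c(\sigma)c(\sigma')+c(\sigma')c(\sigma)=2\langle\sigma,\sigma'\rangle$. In the
notation of \cite{AI}, $-c(\sigma)$ is Clifford multiplication by $iJ\sigma$.

Since $dd^c\Omega=0$, we have $|d\Omega|^2=|\theta|^2+d^*\theta$, and
\cite[Lemma~4.1]{AI} says that for every $(0,p)$-form $\psi$
\begin{equation}\label{AI}
\|\Box\psi\|^2=\|\nabla^B\psi\|^2-\Re(c(\theta)\Box\psi,\psi)
+\frac12(d^*\theta\,\psi,\psi)+(\mathcal R\psi,\psi).
\end{equation}
Here $\mathcal R$ is an endomorphism depending linearly on $\rB$. It vanishes
for $p=0$. For $p>0$ it is non-negative, resp.\ positive, wherever $\rB$ is
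\cite[Lemma~4.2]{AI}.

\subsection{Proof of Theorem~\ref{th3}}

Write $w=e^{-2f}$. Let $\varphi$ be harmonic for the measure $w\,dV$, i.e.\
$\db\varphi=0$ and $\db^*(w\varphi)=0$, and put $\psi=e^{-f}\varphi$. Then
$\Box\psi=-c(df)\psi$. Hence, pointwise,
\begin{gather*}
|\Box\psi|^2=w|df|^2|\varphi|^2,\qquad
-\Re\langle c(\theta)\Box\psi,\psi\rangle=w\langle\theta,df\rangle|\varphi|^2,\\
|\nabla^B\psi|^2=w\big(|\nabla^B\varphi|^2-\langle df,d|\varphi|^2\rangle
+|df|^2|\varphi|^2\big).
\end{gather*}
Substituting in (\ref{AI}) and integrating by parts, we obtain
\begin{equation}\label{weight}
0=\int\big(|\nabla^B\varphi|^2+\langle\mathcal R\varphi,\varphi\rangle\big)w\,dV
+\frac12\int|\varphi|^2\,d^*(dw+w\theta)\,dV .
\end{equation}
The last term vanishes by (\ref{gau}). This proves a). If $\rB$ is positive at a
point and $p>0$, the parallel form $\varphi$ vanishes there, hence everywhere.
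Thus $H^p(M,\mathcal O)=0$ for $p>0$, and $\chi(M,\mathcal O)=1$.

For the last assertion we use the usual $L^2$-index argument. Formula (\ref{AI})
is obtained by integrating local identities. So it holds on the universal cover
for compactly supported forms, and by density for forms of class $W^{1,2}$. By
elliptic estimates the weighted $L^2$-harmonic forms on the cover are of this
class, and so they satisfy (\ref{weight}). Hence they vanish for $p>0$ and are
constant for $p=0$. Atiyah's theorem \cite{At} now gives
$\chi(M,\mathcal O)=1/|\pi_1(M)|$, which is read as $0$ if $\pi_1(M)$ is
infinite. Therefore $\pi_1(M)$ is trivial. \qed

\section{Examples}\label{secex}

\subsection{Metrics which are not Gauduchon}

Let $M$ be a Fano manifold with $n>2$, and $\Omega$ a K\"ahler form with positive
Ricci curvature. For small $s$ the metrics (\ref{pert}) satisfy the hypotheses
of Theorem~\ref{th1}. Choose coordinates in which $\Omega$ is standard at the
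origin, and let $\gamma=z^1\bar z^3dz^2$ near the origin. At that point
$\Omega_s=\Omega$ and $\partial\Omega_s=-s\,dz^1\wedge dz^2\wedge d\bar z^3$.
Hence, for $s\ne0$,
$$\partial\db\Omega_s^{n-1}=(n-1)(n-2)\,\partial\Omega_s\wedge\db\Omega_s
\wedge\Omega_s^{n-3}\ne0$$
there. So these metrics are neither K\"ahler nor Gauduchon.

\subsection{Manifolds with $\rB\ge0$}

On the Hopf surface $(\C^2\setminus\{0\})/(z\sim2z)$ put $h=\log|z|^2$ and
$$\Omega=i\partial\db h+b\,i\partial h\wedge\db h,\qquad 0<b<1 .$$
This metric is pluriclosed, with $\tau=-b\,\partial h$ and
$\det(g_{j\bar k})=b|z|^{-4}$. By (\ref{ric}), $\rho^B=2(1-b)\,i\partial\db h$.
The product with $\C P^{n-2}$ is a pluriclosed manifold on which $\rB$ is
non-negative of rank $n-1$ at every point. It admits no K\"ahler metric, since
its first Betti number is $1$.

On the Hirzebruch surface $\mathbb F_2$ the sections of $K^{-1}$ define a
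morphism which contracts the $(-2)$-curve and is an embedding elsewhere. The
pull-back of the suitably normalized Fubini-Study form is quasi-positive and
represents $2\pi c_1$. By \cite{Y} it is the Ricci form of a K\"ahler metric.
Since $\mathbb F_2$ is not Fano, the conditions of Theorem~\ref{th2} are not
automatic. Here b) fails for the current of integration over the $(-2)$-curve.

\end{document}
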